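\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{M_{\mathrm{hyp}}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\aff}{R}
\DeclareMathOperator{\vN}{N}
\DeclareMathOperator{\Pro}{P}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
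\DeclareMathOperator{\UCB}{UCB}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\setlist{noitemsep}

\title[Property Gamma and continuous rings]{Property Gamma, wreath products, and amenability \\ of unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We show that a $\mathrm{II}_{1}$ factor has property Gamma as soon as the invertible operators affiliated with it form an amenable group in the rank topology. This strengthens a theorem of Schneider on groups that are not inner amenable. Non-amenability does not extend to all $\mathrm{II}_{1}$ factors: the group in question is extremely amenable for ultrapowers of the hyperfinite $\mathrm{II}_{1}$ factor, for a suitable extension of any given $\mathrm{II}_{1}$ factor, and for certain group von Neumann algebras. The same construction shows that, over every field, the unit group of von Neumann's completed inductive limit of matrix rings is extremely amenable. These results answer two questions of Schneider.
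\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's continuous geometries~\cite{VonNeumannBook} are lattices that resemble projective spaces, except that dimensions may fill the whole unit interval. Their coordinate rings are the \emph{continuous rings}. Every irreducible, continuous ring $R$ carries a unique rank function $\rk \colon R \to [0,1]$. The \emph{rank metric} $(a,b) \mapsto \rk(a-b)$ is bi-invariant on the unit group $\GL(R)$, and we write $\GL(R)_{\rk}$ for the resulting topological group.

There are two classical sources of examples whose rank topology is not discrete. One is the ring $\aff(M)$ of operators affiliated with a $\mathrm{II}_{1}$ factor $M$~\cite{MvN}. The other is the completion $\Mat_{\infty}(F)$, with respect to the normalized rank, of the union of the diagonally embedded matrix algebras
\begin{displaymath}
	F \, \subseteq \, \Mat_{2}(F) \, \subseteq \, \Mat_{4}(F) \, \subseteq \, \Mat_{8}(F) \, \subseteq \, \ldots
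\end{displaymath}
over a field $F$ (see~\cite{Halperin}).

Amenability of $\GL(R)_{\rk}$ has been decided for some rings of either kind. Carderi and Thom~\cite{CarderiThom} proved that $\GL(\Mat_{\infty}(F))_{\rk}$ is extremely amenable when $F$ is finite. In that case, amenability comes from a dense locally finite subgroup. In the opposite direction, Schneider~\cite[Cor.~5.9]{Schneider} proved that $\GL(\aff(\vN(G)))_{\rk}$ is non-amenable if $\vN(G)$ is the von Neumann algebra of a group $G$ that is not inner amenable. He asked~\cite[Rem.~5.12]{Schneider} whether $\GL(\Mat_{\infty}(\Q))_{\rk}$ is amenable, and whether any $\mathrm{II}_{1}$ factor $M$ makes $\GL(\aff(M))_{\rk}$ amenable. More recently, Schneider and Thom~\cite{SchneiderThom} showed that unit groups of non-discrete irreducible, continuous rings have no non-trivial continuous unitary representations, so that amenability and extreme amenability coincide for them. The question about $\Q$ is posed again in their paper.

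We extend the non-amenability theorem to all $\mathrm{II}_{1}$ factors without property Gamma, and we answer both questions affirmatively. Below, $\hyp$ denotes the hyperfinite $\mathrm{II}_{1}$ factor with separable predual.

\begin{mthm}[Corollary~\ref{corollary:gamma}, Theorems~\ref{theorem:fields} and~\ref{theorem:factors}] \leavevmode
\begin{itemize}
	\item[$(1)$] If $M$ is a $\mathrm{II}_{1}$ factor without property Gamma, then $\GL(\aff(M))_{\rk}$ is not amenable.
	\item[$(2)$] The class of $\mathrm{II}_{1}$ factors $M$ for which $\GL(\aff(M))_{\rk}$ is extremely amenable contains the ultrapower $\hyp^{\omega}$ for every free ultrafilter $\omega$ on $\N$. Every $\mathrm{II}_{1}$ factor embeds into a member of this class, and every group embeds into an ICC group $G$ such that $\vN(G)$ is a member.
	\item[$(3)$] For every field $F$, the group $\GL(\Mat_{\infty}(F))_{\rk}$ is extremely amenable.
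\end{itemize}
\end{mthm}

By a theorem of Effros~\cite{Effros}, the von Neumann algebra of a group that is not inner amenable fails property Gamma. Hence (1) contains Schneider's theorem. It is strictly stronger even for group von Neumann algebras, since Vaes~\cite{Vaes} constructed an inner amenable ICC group whose factor fails property Gamma. Part (2) shows that the hypothesis cannot simply be omitted, either from (1) or from Schneider's theorem. The factors that we obtain in (2) have non-separable predual. We do not decide the case of separable factors with property Gamma (see Remark~\ref{remark:open}).

For (1), we follow~\cite{Schneider} in passing to the action of the unitary group of $M$ on the projections of trace $1/2$. We then show that this action is Eymard--Greenleaf amenable precisely if $M$ has property Gamma (Theorem~\ref{theorem:gamma}). Parts (2) and (3) follow from a single criterion (Theorem~\ref{theorem:criterion}), which applies when subalgebras admit many commuting copies permuted by inner automorphisms. Given $k$ such copies, we attach to each transvection $1+x$ the operator of multiplication by $\prod_{i=1}^{k}(1+z_{i}x^{(i)})$ on a module of symmetric polynomials, truncated at a large degree. These operators generate a nilpotent group. On the other hand, evaluation at $z_{1}=1$ recovers $1+x$, up to a truncation error of relative rank $O(1/\sqrt{k})$. This allows us to transport F\o lner sets from the nilpotent group to $\GL(R)$.

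The paper is structured as follows. Sections~\ref{section:amenability} and~\ref{section:rings} provide the required material on invariant means and on continuous rings. Part (1) of the Main Theorem is proved in Section~\ref{section:gamma}. Section~\ref{section:polynomials} contains the amenability criterion, from which parts (2) and (3) are deduced in Section~\ref{section:examples}.

\section{Eymard--Greenleaf amenability}\label{section:amenability}

For a metric space $X$, let $\UCB(X)$ be the space of bounded, uniformly continuous, complex-valued functions on $X$. A \emph{mean} is a positive unital linear functional on this space. Following~\cite{Pestov}, we call an isometric group action on $X$ \emph{Eymard--Greenleaf amenable} if it leaves some mean invariant. This property passes to subgroups of the acting group. It also passes from $X$ to $Y$ along any uniformly continuous equivariant map $X \to Y$.

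Let $G$ be a topological group whose topology is generated by a bi-invariant metric $d$. Then $G$ is \emph{amenable} if its left translation action on $(G,d)$ is Eymard--Greenleaf amenable. Equivalently, each continuous action of $G$ on a non-empty compact Hausdorff space preserves a regular Borel probability measure. If each such action has a fixed point, then $G$ is \emph{extremely amenable}. We will verify amenability through the following variant of F\o lner's argument.

\begin{lem}\label{lemma:folner} Let $G$ be a group with a bi-invariant metric $d$, and let $\Sigma \subseteq G$ generate a dense subgroup. Suppose that, for every finite $E \subseteq \Sigma$ and every $\epsilon > 0$, there are an amenable discrete group $\Lambda$ and elements $\hat{s} \in \Lambda$ $(s \in E)$ with the following property: each finite set $\Phi \subseteq \Lambda$ admits a map $\gamma \colon \Phi \to G$ such that
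\begin{displaymath}
	d(\gamma(\hat{s}\lambda),s\gamma(\lambda)) \, \leq \, \epsilon \qquad \text{whenever } s \in E \text{ and } \lambda, \hat{s}\lambda \in \Phi .
\end{displaymath}
Then $G$ is amenable. \end{lem}

\begin{proof} Given $E$ and $\epsilon$, choose a non-empty finite $\Phi \subseteq \Lambda$ with $\vert \hat{s}\Phi \setminus \Phi \vert \leq \epsilon \vert \Phi \vert$ for all $s \in E$. Take $\gamma$ as in the hypothesis and define a mean by
\begin{displaymath}
	\mu_{E,\epsilon}(f) \, \defeq \, \tfrac{1}{\vert \Phi \vert} \sum\nolimits_{\lambda \in \Phi} f(\gamma(\lambda)) \qquad (f \in \UCB(G)) .
\end{displaymath}
Write $f_{g}(h) \defeq f(gh)$. If $f$ is $1$-Lipschitz and $\Vert f \Vert_{\infty} \leq 1$, then pairing $\lambda$ with $\hat{s}\lambda$ gives $\vert \mu_{E,\epsilon}(f_{s}) - \mu_{E,\epsilon}(f) \vert \leq 3\epsilon$ for all $s \in E$. Such functions span a norm-dense subspace of $\UCB(G)$. Hence any weak-$\ast$ cluster point $\mu$ of the net $(\mu_{E,\epsilon})$ is invariant under $\Sigma$. Since $g \mapsto f_{g}$ is norm-continuous for each $f \in \UCB(G)$, the stabilizer of $\mu$ is a closed subgroup, and thus equals $G$. \end{proof}

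\section{Continuous rings and their unit groups}\label{section:rings}

Rings and subrings are unital throughout. A ring $R$ is \emph{regular} if every $a \in R$ satisfies $ava=a$ for some $v \in R$, and \emph{unit-regular} if $v$ can always be chosen invertible. A regular ring is \emph{continuous} if its lattice of principal right ideals is complete, meets distribute over joins of chains, and joins distribute over meets of chains. It is \emph{irreducible} if it is non-zero and not a product of two non-zero rings. We refer to~\cite{VonNeumannBook,Goodearl} for the theory of these rings.

In this section, $R$ is an irreducible, continuous ring with rank function $\rk$, and $F$ is a subfield of its centre. Subalgebras are taken over $F$.

\begin{remark}\label{remark:dimension} We use the following standard facts.

(1) Every finitely generated submodule of a projective right $R$-module is a direct summand~\cite[Thm.~1.11]{Goodearl}. Thus kernels and images of homomorphisms between finitely generated projective modules are again finitely generated projective, and they are direct summands.

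(2) There is a non-negative isomorphism invariant $\dim$ of finitely generated projective right $R$-modules which is additive on direct sums and satisfies $\dim (aR) = \rk(a)$ for all $a \in R$~\cite[Ch.~16]{Goodearl}. For a homomorphism $Y \colon W \to V$ of such modules, we put $\rk(Y) \defeq \dim Y(W)$. By (1), we have $\rk(Y) = \dim W - \dim \ker Y$, and the usual rank inequalities of linear algebra hold.

(3) The ring $R$ is unit-regular~\cite[Cor.~13.23]{Goodearl}. Corners of unit-regular rings are unit-regular. Every unit-regular ring $C$ has \emph{stable range one}: if $Ca+Cb = C$, then $a+cb$ is a unit for some $c \in C$~\cite[Ch.~4]{Goodearl}. \end{remark}

\begin{lem}\label{lemma:units} Let $B$ be a unit-regular subring of $R$. For each $a \in B$ there is $g \in \GL(B)$ with $\rk(g-a) = 1-\rk(a)$. \end{lem}

\begin{proof} Choose $v \in \GL(B)$ with $ava=a$ and put $g \defeq v^{-1}$. Then $va$ is an idempotent of rank $\rk(a)$, and $g-a = g(1-va)$. \end{proof}

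By a \emph{transvection} of a subalgebra $A \leq R$ we mean an element $1+x$, where $x \in e_{11}Ae_{22}$ for some system of $2 \times 2$ matrix units $(e_{ij})$ in $A$ with $e_{11}+e_{22}=1$. It is a unit, as $x^{2}=0$.

\begin{lem}\label{lemma:transvections} Let $B$ be a dense, unit-regular subalgebra of $R$ that contains a copy of $\Mat_{2^{j}}(F)$ for every $j$. Then the transvections of $B$ generate a dense subgroup of $\GL(R)_{\rk}$. \end{lem}

\begin{proof} By Lemma~\ref{lemma:units}, $\GL(B)$ is dense in $\GL(R)_{\rk}$. Let $n = 2^{j} \geq 2$ and write $B = \Mat_{n}(C)$, where $C$ is a corner of $B$. An elementary matrix with off-diagonal position $(i,i')$ is a transvection of $B$: split $\{ 1,\ldots,n \}$ into two halves separating $i$ from $i'$.

Let $g \in \GL(B)$. Since $C$ has stable range one, adding multiples of other rows to the last row of $g$ makes its last entry a unit. Further elementary row and column operations bring $g$ into the form $\operatorname{diag}(g',1)$. By induction, $g = h \operatorname{diag}(c,1,\ldots,1)h'$ for some $c \in \GL(C)$ and products $h,h'$ of elementary matrices. Hence $\rk(g-hh') \leq 1/n$. \end{proof}

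\begin{lem}\label{lemma:generic} Suppose that $F$ is infinite. Let $W$ be a finitely generated projective right $R$-module, let $Y_{1},\ldots,Y_{n} \colon W \to R$ be homomorphisms, and let $\epsilon > 0$. Then there is a homomorphism $Q \colon R \to W$ with $\rk(Y_{i}Q) \geq \rk(Y_{i}) - \epsilon$ for all $i$. \end{lem}

\begin{proof} Let $a,b$ be endomorphisms of the right module $R$ and let $\delta > 0$. We claim that, for all but finitely many $t \in F$,
\begin{equation}\label{eq:pencil}
	\rk(a+tb) \, \geq \, \max \{ \rk(a),\rk(b) \} - \delta .
\end{equation}
Choose a complement $V$ of $\ker a$ and a homomorphism $c \colon R \to V$ with $ca\vert_{V} = \id_{V}$. For distinct non-zero $t \in F$, the kernels of $c(a+tb)\vert_{V} = \id_{V} + tcb\vert_{V}$ are eigenspaces of $cb\vert_{V}$ for distinct eigenvalues in $F$, so their sum is direct. Thus only finitely many of them have dimension greater than $\delta$. For all other $t$, we get $\rk(a+tb) \geq \dim V - \delta = \rk(a) - \delta$. Applying this also to $b+t^{-1}a$ proves~\eqref{eq:pencil}.

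By Remark~\ref{remark:dimension}(1), there are $Q_{i} \colon R \to W$ with $Y_{i}Q_{i}Y_{i} = Y_{i}$, and so $\rk(Y_{i}Q_{i}) = \rk(Y_{i})$. Put $Q \defeq Q_{1} + t_{2}Q_{2} + \ldots + t_{n}Q_{n}$, where $t_{2},\ldots,t_{n} \in F$ are chosen successively by applying~\eqref{eq:pencil} with $\delta = \epsilon/n$ to the compositions with all $Y_{i}$ at once. \end{proof}

The passage from amenability to extreme amenability is provided by the following result.

\begin{thm}[Schneider \& Thom~{\cite[Thm.~1.1, Cor.~1.2]{SchneiderThom}}]\label{theorem:whirly} Suppose that $R$ is non-discrete. If $\GL(R)_{\rk}$ acts continuously on a compact Hausdorff space, then the support of every invariant regular Borel probability measure consists of fixed points. In particular, if $\GL(R)_{\rk}$ is amenable, then it is extremely amenable. \end{thm}

\section{Geometry of projections and property Gamma}\label{section:gamma}

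Let $M$ be a $\mathrm{II}_{1}$ factor, not necessarily with separable predual. We denote its unique tracial state by $\tr$ and its unitary group by $\U(M)$, and we put $\Vert a \Vert_{2} \defeq \tr(a^{\ast}a)^{1/2}$. The group $\U(M)$ acts by conjugation on the set $\Pro_{1/2}(M)$ of projections of trace $1/2$, which we equip with the metric induced by $\Vert \cdot \Vert_{2}$.

The closed, densely defined operators affiliated with $M$ form a non-discrete irreducible, continuous ring $\aff(M)$ containing $M$ (see~\cite{MvN} and~\cite[Sect.~4]{Schneider}). For $a \in \aff(M)$, the range projection of $a$ has trace $\rk(a)$ and the kernel projection has trace $1-\rk(a)$. The next lemma is part of~\cite[Lem.~4.8]{Schneider}. We include a short proof.

\begin{lem}[Schneider]\label{lemma:projections} If $\GL(\aff(M))_{\rk}$ is amenable, then the action of $\U(M)$ on $\Pro_{1/2}(M)$ is Eymard--Greenleaf amenable. \end{lem}

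\begin{proof} Fix $p_{0} \in \Pro_{1/2}(M)$. For $g \in \GL(\aff(M))$, let $p(g) \in \Pro_{1/2}(M)$ be the range projection of $gp_{0}$. Then $p(ug) = up(g)u^{\ast}$ for all $u \in \U(M)$, so it suffices to prove that $g \mapsto p(g)$ is uniformly continuous. Let $g,h$ be units, let $\delta \defeq \rk(g-h)$, and let $q$ be the meet of $p_{0}$ and the kernel projection of $g-h$. The range projection of $gq=hq$ has trace $\tr(q) \geq \frac{1}{2}-\delta$ and lies below both $p(g)$ and $p(h)$. Therefore, $\Vert p(g)-p(h) \Vert_{2} \leq 2\sqrt{\delta}$. \end{proof}

The factor $M$ has \emph{property Gamma}~\cite{MvN4} if, for every finite $E \subseteq M$ and every $\epsilon > 0$, there is $u \in \U(M)$ with $\tr(u) = 0$ and $\Vert ua-au \Vert_{2} \leq \epsilon$ for all $a \in E$. By a theorem of Dixmier~\cite{Dixmier}, one may equivalently ask for an almost commuting projection of trace $1/2$.\footnote{Separability is immaterial here: every finite subset of a factor with property Gamma lies in a subfactor with separable predual and property Gamma.} We also need Connes' theorem, in the following form.

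\begin{thm}[Connes~\cite{Connes}]\label{theorem:connes} Let $N \subseteq \B(K)$ be a $\mathrm{II}_{1}$ factor. If $\B(K)$ has a state invariant under conjugation by $\U(N)$, then $N$ is injective. Every injective $\mathrm{II}_{1}$ factor with separable predual is isomorphic to $\hyp$. \end{thm}

\begin{remark}\label{remark:injective} Every injective $\mathrm{II}_{1}$ factor has property Gamma. Indeed, any finite subset lies in a $\mathrm{II}_{1}$ subfactor with separable predual. That subfactor is the range of a conditional expectation, hence injective, hence isomorphic to $\hyp$, which has property Gamma. \end{remark}

The first step of the next proof, which turns an invariant mean into an invariant state on an algebra of operators, is familiar from the theory of amenable representations~\cite{Bekka,Pestov}.

\begin{thm}\label{theorem:gamma} The action of $\U(M)$ on $\Pro_{1/2}(M)$ is Eymard--Greenleaf amenable if and only if $M$ has property Gamma. \end{thm}

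\begin{proof} ($\Longleftarrow$) There is a net $(p_{i})$ in $\Pro_{1/2}(M)$ with $\Vert up_{i}u^{\ast} - p_{i} \Vert_{2} \to 0$ for each $u \in \U(M)$. Any weak-$\ast$ cluster point of the corresponding point evaluations is an invariant mean.

($\Longrightarrow$) Let $\mu$ be an invariant mean, and view $\Pro_{1/2}(M)$ as a subset of the Hilbert space $L^{2}(M)$. For $T \in \B(L^{2}(M))$, the function $p \mapsto \langle Tp,p \rangle$ is bounded and Lipschitz. Hence
\begin{displaymath}
	\phi(T) \, \defeq \, 2\mu(p \mapsto \langle Tp,p \rangle)
\end{displaymath}
defines a state on $\B(L^{2}(M))$. For each $u \in \U(M)$, this state is invariant under conjugation by the unitary operator $\alpha(u) \colon \xi \mapsto u\xi u^{\ast}$. Given a projection $e \in M$, let $P_{e}$ be the orthogonal projection of $L^{2}(M)$ onto $K_{e} \defeq eL^{2}(M)(1-e)$. Since $ep-pe$ is the difference of the orthogonal vectors $ep(1-e)$ and $(1-e)pe$, which have equal norm,
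\begin{equation}\label{eq:commutator}
	\phi(P_{e}) \, = \, \mu\bigl(p \mapsto \Vert ep-pe \Vert_{2}^{2}\bigr) .
\end{equation}

\emph{Case 1: $\phi(P_{e}) = 0$ for every projection $e \in M$.} For any projections $e_{1},\ldots,e_{n} \in M$, the non-negative function $p \mapsto \sum_{i} \Vert e_{i}p-pe_{i} \Vert_{2}^{2}$ has mean zero by~\eqref{eq:commutator}, and so has infimum zero. The projections span a norm-dense subspace of $M$, and $2p-1$ is a unitary of trace zero for each $p \in \Pro_{1/2}(M)$. Thus $M$ has property Gamma.

\emph{Case 2: $\phi(P_{e}) > 0$ for some projection $e \in M$.} Then $K_{e} \neq 0$, and left multiplication is a faithful normal representation of the $\mathrm{II}_{1}$ factor $eMe$ on $K_{e}$. For $v \in \U(eMe)$, the operator $\alpha(v+1-e)$ commutes with $P_{e}$ and acts on $K_{e}$ as left multiplication by $v$. Consequently, the state
\begin{displaymath}
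	\B(K_{e}) \, \longrightarrow \, \C, \quad T \, \longmapsto \, \phi(P_{e}TP_{e})/\phi(P_{e})
\end{displaymath}
is invariant under conjugation by $\U(eMe)$. By Theorem~\ref{theorem:connes}, $eMe$ is injective. So is $M$, being a corner of a matrix algebra over $eMe$. Hence $M$ has property Gamma by Remark~\ref{remark:injective}. \end{proof}

\begin{cor}\label{corollary:gamma} If $M$ is a $\mathrm{II}_{1}$ factor without property Gamma, then $\GL(\aff(M))_{\rk}$ is not amenable. \end{cor}

\begin{proof} Combine Lemma~\ref{lemma:projections} and Theorem~\ref{theorem:gamma}. \end{proof}

\section{Symmetric polynomials and nilpotent groups}\label{section:polynomials}

In this section we establish our criterion for amenability (Theorem~\ref{theorem:criterion}). Throughout, $R$ is a non-discrete irreducible, continuous ring and $F$ is an \emph{infinite} subfield of its centre. We write $\Sym(k)$ for the symmetric group on $\{ 1,\ldots,k \}$.

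Call a subalgebra $A \leq R$ \emph{replicable} if, for all integers $k,n \geq 2$, there are a homomorphism $u \colon \Sym(k) \to \GL(R)$ and a subalgebra $D \leq R$, isomorphic to $\Mat_{N}(F)$ for some $N \geq n$, such that
\begin{itemize}
	\item[(R1)] $u(\sigma)$ commutes with $A$ whenever $\sigma(1) = 1$,
	\item[(R2)] $u(\sigma)Au(\sigma)^{-1}$ commutes with $A$ whenever $\sigma(1) \neq 1$,
	\item[(R3)] $D$ commutes with $A$ and with $u(\Sym(k))$.
\end{itemize}
Commutation is meant elementwise, so subalgebras of replicable algebras are replicable. For $a \in A$ and $1 \leq i \leq k$, put $a^{(i)} \defeq u(\sigma)au(\sigma)^{-1}$, where $\sigma(1) = i$. By (R1), this does not depend on the choice of $\sigma$. We have $a^{(1)} = a$ and
\begin{equation}\label{eq:copies}
	u(\sigma)a^{(i)}u(\sigma)^{-1} = a^{(\sigma(i))}, \qquad a^{(i)}b^{(j)} = b^{(j)}a^{(i)} \quad (i \neq j)
\end{equation}
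for all $a,b \in A$ and $\sigma \in \Sym(k)$.

We first record the elementary count behind the construction. Fix $k \geq 2$. Let $p(m)$ be the number of $\Sym(k)$-orbits of monomials of degree $m$ in $z_{1},\ldots,z_{k}$. Raising a largest exponent by one shows that $p$ is non-decreasing. For $d \in \N$, put
\begin{align*}
	J(d) \, &\defeq \, \{ (j_{2},\ldots,j_{k}) \in \Z^{k-1} \mid 0 < j_{2} < \ldots < j_{k}, \ j_{2} + \ldots + j_{k} \leq d \} , \\
	\bar{J}(d) \, &\defeq \, \{ (j_{2},\ldots,j_{k}) \in \Z^{k-1} \mid 0 \leq j_{2} \leq \ldots \leq j_{k}, \ j_{2} + \ldots + j_{k} \leq d \} .
\end{align*}

\begin{lem}\label{lemma:counting} As $d \to \infty$, we have $\vert \bar{J}(d) \vert / \vert J(d) \vert \to 1$ and $p(d+k)/\vert J(d) \vert \to 1/k$. \end{lem}

\begin{proof} Consider the $(k-1)$-tuples of non-negative integers with sum at most $d$, and the $k$-tuples of non-negative integers with sum $d+k$. Each of these sets has $d^{k-1}/(k-1)! + O(d^{k-2})$ elements, of which only $O(d^{k-2})$ have a zero entry or two equal entries. Counting orbits under permutation of the entries, we obtain
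\begin{displaymath}
	\vert J(d) \vert \, \sim \, \vert \bar{J}(d) \vert \, \sim \, \frac{d^{k-1}}{(k-1)!\,(k-1)!}, \qquad p(d+k) \, \sim \, \frac{d^{k-1}}{(k-1)!\,k!} . \qedhere
\end{displaymath} \end{proof}

For the next two lemmas, fix a subalgebra $A \leq R$, an even integer $k \geq 2$, data $u$ and $D$ satisfying (R1)--(R3), an idempotent $q \in D$, and $d \in \N$. Consider the right $R$-module $H \defeq qR$. By (R3), all $a^{(i)}$ and all $u(\sigma)$ act on $H$ by left multiplication. The group $\Sym(k)$ acts on the right $R$-module $H[z_{1},\ldots,z_{k}]$ of polynomials with coefficients in $H$ via
\begin{displaymath}
	\sigma \cdot \bigl( h z_{1}^{j_{1}} \cdots z_{k}^{j_{k}} \bigr) \, \defeq \, u(\sigma)h \, z_{\sigma(1)}^{j_{1}} \cdots z_{\sigma(k)}^{j_{k}} .
\end{displaymath}
Degree always means total degree. We define
\begin{align*}
	W \, &\defeq \, \{ f \in H[z_{1},\ldots,z_{k}] \mid \deg f \leq d, \ \sigma \cdot f = f \text{ for all } \sigma \} , \\
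	W' \, &\defeq \, \{ f \in H[z_{2},\ldots,z_{k}] \mid \deg f \leq d, \ \sigma \cdot f = f \text{ whenever } \sigma(1) = 1 \} .
\end{align*}
Both modules are graded by degree, and they are finitely generated projective by Remark~\ref{remark:dimension}(1). By (R1), the algebra $A$ acts on $W'$ by left multiplication of the coefficients. Consider the homomorphism
\begin{displaymath}
	\ev \colon \, W \, \longrightarrow \, W', \quad f \, \longmapsto \, f(1,z_{2},\ldots,z_{k}) ,
\end{displaymath}
and let $\kappa \colon W' \to H^{J(d)}$ be the homomorphism that records the coefficients of $z_{2}^{j_{2}} \cdots z_{k}^{j_{k}}$ for $(j_{2},\ldots,j_{k}) \in J(d)$. Note that $\kappa$ commutes with the action of $A$.

\begin{lem}\label{lemma:evaluation} We have $\rk(\ev) \geq \vert J(d) \vert \dim H$ and $\dim \ker \kappa \leq \vert \bar{J}(d) \setminus J(d) \vert \dim H$. \end{lem}

\begin{proof} An element of $W'$ is determined by its coefficients at $\bar{J}(d)$. Hence $\ker \kappa$ embeds into $H^{\bar{J}(d) \setminus J(d)}$, which gives the second inequality.

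For the first, we show that $\kappa \circ \ev$ is surjective. Given $h \in H$ and $j \in J(d)$, let
\begin{displaymath}
	f \, \defeq \, \sum\nolimits_{\sigma \in \Sym(k)} \sigma \cdot \bigl( h z_{2}^{j_{2}} \cdots z_{k}^{j_{k}} \bigr) \, \in \, W .
\end{displaymath}
If $\sigma(1) \neq 1$, then the corresponding summand does not involve $z_{\sigma(1)}$, which is one of $z_{2},\ldots,z_{k}$. If $\sigma(1) = 1$ and $\sigma \neq \id$, then its exponents are not increasing. So only $\sigma = \id$ contributes to $\kappa(\ev f)$, which therefore has entry $h$ at $j$ and zero elsewhere. \end{proof}

To a transvection $s = 1+x$ of $A$ we attach the polynomials
\begin{displaymath}
	T_{s} \, \defeq \, \prod\nolimits_{i=1}^{k} \bigl( 1+z_{i}x^{(i)} \bigr), \qquad T'_{s} \, \defeq \, \prod\nolimits_{i=2}^{k} \bigl( 1+z_{i}x^{(i)} \bigr) .
\end{displaymath}
By~\eqref{eq:copies}, left multiplication by $T_{s}$ commutes with the action of $\Sym(k)$. Likewise, left multiplication by $T'_{s}$ commutes with the stabilizer of $1$, and also with $A$. Writing $[f]_{\leq d}$ for the part of degree at most $d$ of a polynomial $f$, we obtain endomorphisms
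\begin{displaymath}
	\pi_{s} \colon \, W \to W, \ \ f \mapsto [T_{s}f]_{\leq d}, \qquad \pi'_{s} \colon \, W' \to W', \ \ f \mapsto [T'_{s}f]_{\leq d} .
\end{displaymath}
The map $\pi'_{s}$ commutes with the action of $A$.

\begin{remark}\label{remark:nilpotent} The endomorphisms of $W \oplus W'$ that map each homogeneous component into the sum of those of strictly larger degree form a non-unital ring $\mathfrak{n}$ with $\mathfrak{n}^{d+1} = 0$. Thus $1+\mathfrak{n}$ is a nilpotent group. As $T_{s}$ and $T'_{s}$ have constant term $1$, this group contains $\pi_{s} \oplus \pi'_{s}$. Hence the pairs $(\pi_{s},\pi'_{s})$ generate a nilpotent subgroup of $\Aut(W) \times \Aut(W')$. \end{remark}

The following estimate is the heart of the argument.\footnote{It may be viewed as an approximate form of Fell's absorption principle~\cite{Fell}. The truncation by degree was suggested by the subexponential growth of certain enveloping algebras, discovered by Smith~\cite{Smith}. Neither result is used in the proof.} Since $T_{s}$ has degree at most $k$, it is immediate that truncation affects at most $k$ homogeneous components. That bound would merely cancel the factor $1/k$ from Lemma~\ref{lemma:counting}. The point is that $k$ can be replaced by $\sqrt{k}/2$.

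\begin{lem}\label{lemma:truncation} For every transvection $s$ of $A$,
\begin{displaymath}
	\rk( {\ev} \circ \pi_{s} - s \circ \pi'_{s} \circ {\ev} ) \, \leq \, \tfrac{\sqrt{k}}{2} \, p(d+k) \dim H .
\end{displaymath} \end{lem}

\begin{proof} Let $S_{m}$ denote the module of $\Sym(k)$-invariant homogeneous polynomials of degree $m$, and consider the homomorphism
\begin{displaymath}
	L \colon \, W \, \longrightarrow \, S_{d+1} \oplus \ldots \oplus S_{d+k}, \quad f \, \longmapsto \, T_{s}f - [T_{s}f]_{\leq d} .
\end{displaymath}
If $Lf = 0$, then $\ev(\pi_{s}f) = (T_{s}f)(1,z_{2},\ldots,z_{k}) = sT'_{s}\ev(f)$. The left-hand side has degree at most $d$, so the right-hand side equals its truncation $s\pi'_{s}(\ev f)$. Therefore, the rank to be estimated is at most $\rk(L)$.

Write $s = 1+x$ with $x \in e_{11}Ae_{22}$, for matrix units $(e_{ij})$ in $A$. Then $H$ is the direct sum of the submodules
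\begin{displaymath}
	H_{I} \, \defeq \, \Bigl( \prod\nolimits_{i \in I} e_{11}^{(i)} \prod\nolimits_{i \notin I} e_{22}^{(i)} \Bigr) H \qquad (I \subseteq \{ 1,\ldots,k \}) .
\end{displaymath}
For $i \notin I$, multiplication by $e_{12}^{(i)}$ is an isomorphism $H_{I} \to H_{I \cup \{ i \}}$. So each $H_{I}$ has dimension $2^{-k}\dim H$. For $0 \leq r \leq k$, the submodule $H_{r} \defeq \bigoplus_{\vert I \vert = r} H_{I}$ is invariant under $u(\Sym(k))$ and has dimension $b_{r}\dim H$, where $b_{r} \defeq 2^{-k}\binom{k}{r}$. Hence $S_{m} = \bigoplus_{r=0}^{k} S_{m,r}$, where $S_{m,r}$ consists of the elements of $S_{m}$ with coefficients in $H_{r}$. An invariant polynomial is determined by one coefficient from each orbit of monomials. Thus
\begin{equation}\label{eq:layers}
	\dim S_{m,r} \, \leq \, b_{r} \, p(d+k) \dim H \qquad (m \leq d+k) .
\end{equation}

The element $x^{(i)}$ maps $H_{I}$ into $H_{I \cup \{ i \}}$ if $i \notin I$, and annihilates $H_{I}$ if $i \in I$. It follows that
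\begin{equation}\label{eq:charge}
	T_{s}S_{m,r} \, \subseteq \, \bigoplus\nolimits_{j=0}^{k-r} S_{m+j,r+j} .
\end{equation}
In other words, $T_{s}$ preserves the difference $r-m$. For $c \in \Z$, put
\begin{displaymath}
	W_{c} \, \defeq \bigoplus_{\substack{m \leq d \\ d+r-m = c}} S_{m,r}, \qquad Z_{c} \, \defeq \bigoplus_{\substack{d < m \leq d+k \\ d+r-m = c}} S_{m,r} .
\end{displaymath}
Then $W = \bigoplus_{c} W_{c}$, and $L(W_{c}) \subseteq Z_{c}$ by~\eqref{eq:charge}. Each value of $r$ occurs at most once in either sum, with $r \leq c$ in $W_{c}$ and $r > c$ in $Z_{c}$. In particular, $W_{c} = 0$ for $c < 0$, and $Z_{c} = 0$ for $c \geq k$. We bound the rank of $L\vert_{W_{c}}$ by $\dim W_{c}$ if $c < k/2$, and by $\dim Z_{c}$ otherwise. By~\eqref{eq:layers},
\begin{align*}
	\rk(L) \, &\leq \, \Biggl( \sum_{c=0}^{k/2-1} \sum_{r \leq c} b_{r} + \sum_{c=k/2}^{k-1} \sum_{r > c} b_{r} \Biggr) p(d+k) \dim H \\
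	&= \, \Biggl( \sum_{r=0}^{k} b_{r} \bigl\lvert r - \tfrac{k}{2} \bigr\rvert \Biggr) p(d+k) \dim H .
\end{align*}
The binomial distribution $(b_{r})$ has mean $k/2$ and variance $k/4$. By the Cauchy--Schwarz inequality, the last sum is at most $\sqrt{k}/2$. \end{proof}

\begin{prop}\label{proposition:transport} Let $A \leq R$ be replicable, let $E$ be a finite set of transvections of $A$, and let $k \geq 2$ be even. Then there are a nilpotent group $\Lambda$ and elements $\hat{s} \in \Lambda$ $(s \in E)$ such that each finite set $\Phi \subseteq \Lambda$ admits a map $\gamma \colon \Phi \to \GL(R)$ with
\begin{displaymath}
	\rk(\gamma(\hat{s}\lambda) - s\gamma(\lambda)) \, \leq \, 7/\sqrt{k} \qquad \text{whenever } s \in E \text{ and } \lambda,\hat{s}\lambda \in \Phi .
\end{displaymath} \end{prop}

\begin{proof} Put $\theta \defeq 1/\sqrt{k}$. By Lemma~\ref{lemma:counting}, we may choose $d$ such that $n \defeq \vert J(d) \vert$ is positive and
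\begin{equation}\label{eq:choice}
	\vert \bar{J}(d) \setminus J(d) \vert \, \leq \, \theta n, \qquad p(d+k) \, \leq \, 2n/k .
\end{equation}
Choose $u$ and $D \cong \Mat_{N}(F)$ satisfying (R1)--(R3), with $N \geq n/\theta$. Let $q_{1},\ldots,q_{n} \in D$ be pairwise orthogonal idempotents of matrix rank $\lfloor N/n \rfloor$, and carry out the construction above with $q \defeq q_{1}$. The $q_{i}$ are conjugate within $D$, and $D$ commutes with $A$. We may therefore identify $H^{J(d)}$ with $(q_{1} + \ldots + q_{n})R \subseteq R$, as a right $R$-module and compatibly with left multiplication by $A$. In particular, $\kappa$ now takes values in $R$. Moreover,
\begin{equation}\label{eq:size}
	1-\theta \, \leq \, n \lfloor N/n \rfloor / N \, = \, n \dim H \, \leq \, 1 .
\end{equation}

Let $\Lambda \leq \Aut(W) \times \Aut(W')$ be generated by the elements $\hat{s} \defeq (\pi_{s},\pi'_{s})$ for $s \in E$. This group is nilpotent by Remark~\ref{remark:nilpotent}. For $\lambda = (\pi,\pi') \in \Lambda$, define
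\begin{displaymath}
	Y_{\lambda} \, \defeq \, \kappa \circ (\pi')^{-1} \circ {\ev} \circ \pi \colon \, W \, \longrightarrow \, R .
\end{displaymath}
By Lemma~\ref{lemma:evaluation}, \eqref{eq:choice} and~\eqref{eq:size},
\begin{displaymath}
	\rk(Y_{\lambda}) \, \geq \, \rk(\ev) - \dim \ker \kappa \, \geq \, (1-\theta) n \dim H \, \geq \, 1-2\theta .
\end{displaymath}
Let $s \in E$. Since $s$ commutes with $\kappa$, $\pi'$ and $\pi'_{s}$, we have
\begin{displaymath}
	Y_{\hat{s}\lambda} - sY_{\lambda} \, = \, \kappa \circ (\pi'_{s}\pi')^{-1} \circ ( {\ev} \circ \pi_{s} - s \circ \pi'_{s} \circ {\ev} ) \circ \pi .
\end{displaymath}
Thus Lemma~\ref{lemma:truncation}, \eqref{eq:choice} and~\eqref{eq:size} give
\begin{displaymath}
	\rk(Y_{\hat{s}\lambda} - sY_{\lambda}) \, \leq \, \tfrac{\sqrt{k}}{2} \cdot \tfrac{2n}{k} \dim H \, \leq \, \theta .
\end{displaymath}

Now let $\Phi \subseteq \Lambda$ be finite. Lemma~\ref{lemma:generic} provides $Q \colon R \to W$ with $\rk(Y_{\lambda}Q) \geq 1-3\theta$ for all $\lambda \in \Phi$. Being an endomorphism of the right module $R$, the map $Y_{\lambda}Q$ is left multiplication by some $a_{\lambda} \in R$. By Lemma~\ref{lemma:units}, there is $\gamma(\lambda) \in \GL(R)$ with $\rk(\gamma(\lambda) - a_{\lambda}) \leq 3\theta$. If $s \in E$ and $\lambda, \hat{s}\lambda \in \Phi$, then
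\begin{displaymath}
	\rk(\gamma(\hat{s}\lambda) - s\gamma(\lambda)) \, \leq \, 6\theta + \rk((Y_{\hat{s}\lambda} - sY_{\lambda})Q) \, \leq \, 7\theta . \qedhere
\end{displaymath} \end{proof}

\begin{thm}\label{theorem:criterion} Let $R$ be a non-discrete irreducible, continuous ring and let $F$ be an infinite subfield of its centre. Let $B$ be a dense, unit-regular subalgebra of $R$ that contains a copy of $\Mat_{2^{j}}(F)$ for every $j$. If every finitely generated subalgebra of $B$ is replicable in $R$, then $\GL(R)_{\rk}$ is extremely amenable. \end{thm}

\begin{proof} The set $\Sigma$ of transvections of $B$ generates a dense subgroup of $\GL(R)_{\rk}$ by Lemma~\ref{lemma:transvections}. A finite subset $E \subseteq \Sigma$, together with the corresponding matrix units, generates a replicable subalgebra, so Proposition~\ref{proposition:transport} applies to $E$ for every even $k$. Since nilpotent groups are amenable, Lemma~\ref{lemma:folner} shows that $\GL(R)_{\rk}$ is amenable. By Theorem~\ref{theorem:whirly}, it is extremely amenable. \end{proof}

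\section{Matrix algebras, ultrapowers, and wreath products}\label{section:examples}

It remains to exhibit rings to which Theorem~\ref{theorem:criterion} applies. We start with part (3) of the Main Theorem.

\begin{thm}\label{theorem:fields} For every field $F$, the group $\GL(\Mat_{\infty}(F))_{\rk}$ is extremely amenable. \end{thm}

\begin{proof} For finite $F$, this is the theorem of Carderi and Thom~\cite{CarderiThom}. Let $F$ be infinite. The dense subalgebra $B \defeq \bigcup_{j} \Mat_{2^{j}}(F)$ is unit-regular, and we may identify it with the infinite tensor power of $\Mat_{2}(F)$. Any finite subset of $B$ lies in $A \defeq \Mat_{m}(F)$ for some power of two $m$. For every $k$ and every power of two $N$, the algebra $B$ contains $A^{\otimes k} \otimes \Mat_{N}(F)$, with $A$ as its first tensor factor. Let $u(\sigma) \in A^{\otimes k}$ permute the tensor factors of $(F^{m})^{\otimes k}$ according to $\sigma$, and let $D \defeq 1 \otimes \Mat_{N}(F)$. Then (R1)--(R3) hold, and Theorem~\ref{theorem:criterion} applies. \end{proof}

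For rings of affiliated operators, where we take $F = \C$, it is enough to replicate bounded elements.

\begin{lem}\label{lemma:bounded} Let $M$ be a $\mathrm{II}_{1}$ factor such that every finite subset of $M$ lies in a replicable subalgebra of $\aff(M)$. Then $\GL(\aff(M))_{\rk}$ is extremely amenable. \end{lem}

\begin{proof} Let $a_{1},\ldots,a_{n} \in \aff(M)$. The elements $c_{i} \defeq (1+a_{i}^{\ast}a_{i})^{-1}$ and $b_{i} \defeq a_{i}c_{i}$ belong to $M$, so they all lie in one replicable subalgebra $A$. Whatever commutes with a unit also commutes with its inverse. Hence (R1)--(R3) persist when $c_{1}^{-1},\ldots,c_{n}^{-1}$ are adjoined to $A$. The enlarged algebra contains each $a_{i} = b_{i}c_{i}^{-1}$. As $M$ contains matrix algebras of every size, Theorem~\ref{theorem:criterion} applies with $B = \aff(M)$. \end{proof}

Recall that a group is \emph{ICC} if every non-trivial conjugacy class is infinite. The von Neumann algebra $\vN(G)$ generated by the left regular representation of a non-trivial ICC group $G$ is a $\mathrm{II}_{1}$ factor.

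\begin{thm}\label{theorem:factors} \leavevmode
\begin{itemize}
	\item[$(1)$] For every free ultrafilter $\omega$ on $\N$, the group $\GL(\aff(\hyp^{\omega}))_{\rk}$ is extremely amenable.
	\item[$(2)$] Every $\mathrm{II}_{1}$ factor $M_{0}$ embeds into a $\mathrm{II}_{1}$ factor $M$ such that $\GL(\aff(M))_{\rk}$ is extremely amenable.
	\item[$(3)$] Every group $G_{0}$ embeds into a non-trivial ICC group $G$ such that $\GL(\aff(\vN(G)))_{\rk}$ is extremely amenable. If $G_{0}$ is locally finite, then $G$ can be chosen locally finite.
\end{itemize} \end{thm}

\begin{proof} In each case, we verify the hypothesis of Lemma~\ref{lemma:bounded}.

(1) Write $\hyp$ as the infinite tensor power of $\Mat_{2}(\C)$, and let $E$ be a finite subset of the tracial ultrapower $\hyp^{\omega}$. Applying conditional expectations to representing sequences, we find initial finite tensor products $A_{n} \subseteq \hyp$ $(n \in \N)$ such that $E$ lies in the ultraproduct $A \defeq \prod_{\omega} A_{n}$. Fix $k$ and a power of two $N$. As in the proof of Theorem~\ref{theorem:fields}, there are homomorphisms $u_{n} \colon \Sym(k) \to \U(\hyp)$ and $\ast$-subalgebras $D_{n} \cong \Mat_{N}(\C)$ of $\hyp$ satisfying (R1)--(R3) for $A_{n}$. Their ultraproducts satisfy (R1)--(R3) for $A$.

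(2) Let $S$ be the group of finitely supported permutations of $\{ 1,2,\ldots \}$, and let $\omega_{1}$ be the first uncountable ordinal. Starting from $M_{0}$, we define an increasing chain of $\mathrm{II}_{1}$ factors $(M_{\alpha})_{\alpha \leq \omega_{1}}$. Let
\begin{displaymath}
	M_{\alpha+1} \, \defeq \, \Bigl( \overline{\bigotimes}_{i \geq 1} M_{\alpha} \Bigr) \rtimes S ,
\end{displaymath}
where $S$ permutes the tensor factors and $M_{\alpha}$ is identified with the first of them. This is a $\mathrm{II}_{1}$ factor, being the crossed product of a $\mathrm{II}_{1}$ factor by an ICC group. At a limit ordinal, take the weak closure of the union of the preceding factors in the representation given by its unique trace. Put $M \defeq M_{\omega_{1}}$.

Every element of $M$ is a $\Vert \cdot \Vert_{2}$-limit of a sequence in $\bigcup_{\alpha < \omega_{1}} M_{\alpha}$, and countable subsets of $\omega_{1}$ are bounded. Hence every finite subset of $M$ lies in $M_{\alpha}$ for some $\alpha < \omega_{1}$. To see that $M_{\alpha}$ is replicable, let $u$ be given by the canonical unitaries of $\Sym(k) \leq S$ in $M_{\alpha+1}$. Then (R1) and (R2) hold. The elements of $S$ fixing each of $1,\ldots,k$ form an infinite ICC group. Their canonical unitaries thus generate a $\mathrm{II}_{1}$ factor, which commutes with $M_{\alpha}$ and with $u(\Sym(k))$. Any matrix subalgebra $D$ of this factor satisfies (R3).

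(3) Let $G_{\alpha+1} \defeq \bigl( \bigoplus_{i \geq 1} G_{\alpha} \bigr) \rtimes S$, with $G_{\alpha}$ embedded as the first summand. Take unions at limit ordinals, and put $G \defeq G_{\omega_{1}}$. Both operations preserve local finiteness. A non-trivial element $(f,\sigma) \in G_{\alpha+1}$ determines the non-empty finite set $\operatorname{supp} f \cup \operatorname{supp} \sigma$, which conjugation by $S$ moves to infinitely many different sets. So each $G_{\alpha+1}$ is ICC, and hence so is $G$. An element of $\vN(G)$ has only countably many non-zero Fourier coefficients. Therefore, every finite subset of $\vN(G)$ lies in $\vN(G_{\alpha})$ for some $\alpha < \omega_{1}$. The subgroup $S \leq G_{\alpha+1}$ shows, exactly as in (2), that $\vN(G_{\alpha})$ is replicable. \end{proof}

\begin{remark}\label{remark:open} By Theorem~\ref{theorem:factors}(2), the presence of a particular subfactor never prevents $\GL(\aff(M))_{\rk}$ from being amenable. In particular, amenability of this group does not force $M$ to be injective. Our results do not, however, characterize the factors for which it is amenable. The following questions remain open.
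\begin{itemize}
	\item[$(1)$] Is $\GL(\aff(M))_{\rk}$ amenable for some $\mathrm{II}_{1}$ factor $M$ with separable predual, for instance for $M = \hyp$?
	\item[$(2)$] Is $\GL(\aff(M))_{\rk}$ non-amenable for some $\mathrm{II}_{1}$ factor $M$ with property Gamma?
\end{itemize} \end{remark}

\end{document}
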